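# Many moments under finite-population asymptotics: irreducible bias and optimal inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well a parameter defined by many moment conditions can be estimated and tested in a finite population. Existing theory finds that conventional inference is conservative. We show that this conclusion is reversed when moments are many: the unidentified term that lowers the variance becomes a bias, and no estimator can remove it. With $k$ moments, concentration parameter $\lambda$ and effective sampling rate $r$, the minimax rate is $(\sqrt{k+\lambda}+rk)/\lambda$. We obtain the exact constant when the bias dominates. We also construct a test that is valid under arbitrary identification strength and heterogeneity. Against Gaussian alternatives in a stratified instrumental variable design, it is consistent whenever any valid test is. It attains the exact power envelope under constant effects when $k+\lambda=o(rk^{3/2})$.

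## 1. Introduction

Abadie *et al.* (2020) proposed a framework in which potential outcomes are fixed and uncertainty comes from sampling and assignment. Xu (2021) carried it over to M-estimation, and Kakehi, Matsushita and Otsu (2026) to the generalized method of moments (GMM) with a fixed number of strongly identifying moments. These papers share one conclusion. The asymptotic variance is the conventional variance less a positive semi-definite term. That term is not identified, but ignoring it only makes inference conservative. This suggests that a finite-population problem is never harder than its super-population counterpart.

Over-identified models often have many moments, for example when an instrument is interacted with sites or covariate cells. The super-population theory of this case is well developed (Bekker, 1994; Newey and Windmeijer, 2009). Let $k$ be the number of moments and $\lambda$ the concentration parameter. Two-stage least squares (2SLS) has a bias of order $k/\lambda$, which the jackknife removes (Angrist, Imbens and Krueger, 1999). Consistent estimation is possible exactly when $\lambda/\sqrt k\to\infty$ (Chao *et al.*, 2012; Mikusheva and Sun, 2022). Identification-robust tests and their optimal power are also known (Andrews and Stock, 2007; Crudu, Mellace and Sándor, 2021; Matsushita and Otsu, 2024; Lim, Wang and Zhang, 2024).

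In this paper, we develop the corresponding optimality theory for finite populations and find that the problem is strictly harder. Let $r$ be the sampling probability multiplied by a known constant of the design. Our first main result is that the minimax rate of estimation is
$$
\frac{\sqrt{k+\lambda}}{\lambda}+\frac{rk}{\lambda}.
$$
The first term is the conventional rate. The second is a bias that no estimator avoids. Consider an experiment on an entire population of $n$ units, with one instrument in each of $k$ sites. There, no estimator improves on the worst-case rate of uncorrected 2SLS. Even with strong instruments, uniformly root-$n$ estimation is impossible once $k/\sqrt n\to\infty$.

Our second main result concerns testing. Conventional identification-robust score and likelihood ratio tests can reject a true hypothesis with probability tending to one. We show that the null hypothesis confines the mean of the jackknife statistics to an estimable ellipsoid, and we base a valid test on the distance to this ellipsoid. We then bound the power of all valid tests in a stratified design, and give conditions under which our test attains the bound. For fixed $r>0$, the conventional rate $\lambda^{-1/2}$ requires $\lambda$ to be at least of order $k^{3/2}$, even when effects are in fact constant.

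The closest lower bound is that of Mikusheva and Sun (2022, Theorem 1), which corresponds to $r=0$. Evdokimov and Kolesár (2018) and Yap (2024) allow many instruments and heterogeneous effects. They condition on the instruments and sample outcomes independently, so the bias studied here does not arise. Kang, Peck and Keele (2018) study design-based inference with one instrument. Our lower bounds borrow the Gaussian random first stage of Chamberlain and Imbens (2004). The resulting failure of identification resembles that of the normal errors-in-variables model (Frisch, 1934; Reiersøl, 1950).

Section 2 gives the setup and an exact observational equivalence. Section 3 studies estimation. Section 4 presents the test and the power envelope, and Section 5 gives a numerical illustration. All proofs are in Appendix A.

## 2. Setup and estimator

We use the setup of Kakehi, Matsushita and Otsu (2026). There are $M$ units with fixed attributes and potential outcomes. The assignments $X_1,\dots,X_M$ are independent. The sampling indicators $R_i$ are i.i.d. Bernoulli with mean $\rho\in(0,1]$ and are independent of the assignments. Let $n=M\rho$. The estimand $\theta^*_M\in\mathbb R^p$ solves
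$$
\frac1M\sum_{i=1}^M\mathbb E[g_i(X_i,\theta_M^*)]=0,\tag{1}
$$
where $g_i$ is $k$-dimensional and absorbs a nonrandom weight matrix. Everything except $p$ may depend on $M$.

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Matrix inequalities are in the positive semi-definite order. The symbols $\lesssim$ and $\asymp$ hide constants, and $a\ll b$ means $a=o(b)$.

Fix $\theta_0$, let $q=p+1$, and collect the moment and its Jacobian in the $k\times q$ matrix
$$
\xi_i=\big(g_i(X_i,\theta_0),\ -\partial g_i(X_i,\theta_0)/\partial\theta'\big).
$$
Coordinates of $\mathbb R^q$ are numbered $0,\dots,p$. Let $e=(1,0,\dots,0)'$, $P=I-ee'$, $m_i=\mathbb E\xi_i$ and $\bar m=M^{-1}\sum_im_i$. Define
$$
Q=n\bar m'\bar m,\qquad \bar\Omega=\frac1M\sum_i\mathbb E[\xi_i'\xi_i],\qquad \bar\Delta=\frac1M\sum_im_i'm_i,\qquad \Omega=\frac1M\sum_i\mathbb E[\mathrm{vec}\,\xi_i(\mathrm{vec}\,\xi_i)'].
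$$
Then (1) holds at $\theta_0$ if and only if $Qe=0$. For $p=1$, $Q_{11}$ is the concentration parameter.

The jackknife estimator of $Q$ and its mean are
$$
\hat Q=\frac1n\sum_{i\ne j}R_iR_j\xi_i'\xi_j,\qquad \mathbb E\hat Q=Q-\rho\bar\Delta.\tag{2}
$$
The bias appears because (1) restricts only the sum over units. Deleting a unit leaves a population that violates (1) by exactly that unit's contribution. For $p=1$ and linear moments, the jackknife estimator of $\theta_M^*$ is $\hat\theta=\theta_0+\hat Q_{01}/\hat Q_{11}$, which does not depend on $\theta_0$.

Let $\kappa\in(0,1]$ be a known constant with $\bar\Delta\le\kappa\bar\Omega$. By Jensen's inequality, $\kappa=1$ is always allowed. We call $r=\rho\kappa$ the effective sampling rate. For a positive definite $B$, define the ellipsoid
$$
\mathcal E(B)=\{-Ae:0\le A\le B\}=\{v:v'B^{-1}v+v_0\le0\}.\tag{3}
$$
The second equality is verified in Appendix A.1. If (1) holds at $\theta_0$, then (2) gives $\mathbb E\hat Qe\in\mathcal E(r\bar\Omega)$.

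**Example 1.** [Instrumental variable] Let $g_i=Z_i(Y_i-D_i'\theta)$, where the instrument $Z_i\neq0$ is a known function of $X_i$. Then $\xi_i=Z_iw_i'$ with $w_i=(Y_i-D_i'\theta_0,D_i')'$. The Cauchy–Schwarz inequality allows $\kappa=\max_i\|\mathbb E[Z_iZ_i'/\|Z_i\|^2]\|$.

### 2.1. Stratified instrumental variables

Our lower bounds concern the following case of Example 1. There are $J$ strata of $s=M/J$ units and $L$ instruments per stratum, so $k=JL$. The assignment $X_i=(l_i,\sigma_i)$ is uniform on $\{1,\dots,L\}\times\{-1,1\}$. For unit $i$ in stratum $j$, $Z_i$ equals $\sqrt k\sigma_i$ in cell $(j,l_i)$ and zero elsewhere.

Thus $M^{-1}\sum_i\mathbb E[Z_iZ_i']=I$, $\kappa=1/L$ and $rk=\rho J$. The case $L=1$ is a multi-site encouragement experiment with site-specific instruments.

Given $\Lambda\ge0$ and $0\le\Psi\le I$, draw a population by setting
$$
w_i(l,\sigma)=a_{il}+\sigma b_{il},\qquad b_{il}=\gamma_{jl}+\varepsilon_{il}-\bar\varepsilon_{jl}.\tag{4}
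$$
Here $a_{il}\sim N(0,I-\Psi)$, $\varepsilon_{il}\sim N(0,\Psi)$ and $\gamma_{jl}\sim N(0,\Lambda/n)$ are all independent, and $\bar\varepsilon_{jl}$ is the mean of $\varepsilon_{il}$ in stratum $j$.

This population has $Q=(n/k)\sum_{j,l}\gamma_{jl}\gamma_{jl}'$, whose mean is $\Lambda$. If $\Lambda e=0$, it satisfies (1) exactly at $\theta_0$. The matrix $\Psi$ measures heterogeneity of effects within strata. Let $\mathbb P_{\Lambda,\Psi}$ be the law of the observed data, averaged over (4).

**Proposition 1.** *For every $M$, $J$, $L$ and $\rho$, the following hold.*

1. *$\mathbb P_{\Lambda,\Psi}$ depends on $(\Lambda,\Psi)$ only through $\Xi=\Lambda-rk\Psi$.*
2. *A symmetric matrix $\Xi\ge-rkI$ arises from some $(\Lambda_0,\Psi_0)$ with $\Lambda_0e=0$ if and only if $\Xi e\in\mathcal E(rkI)$.*

Variation in effects across strata can therefore be exchanged for variation within strata without changing the distribution of any observable.

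## 3. Estimation under finite-population asymptotics

In this section $p=1$, the moments are linear in $\theta$, and $\hat\theta$ is projected onto $[-1,1]$. Fix a sufficiently large absolute constant $\bar c$. Let $\mathcal P_M$ consist of the populations that satisfy (1) with $|\theta_M^*|\le1$ and, when $\xi_i$ is evaluated at $\theta_M^*$,
$$
\frac\lambda2\le Q_{11}\le2\lambda,\qquad \mathrm{tr}(\Omega^2)\le\bar ck,\qquad \frac nM\sum_i\mathbb E\|\bar m'\xi_i\|_F^2\le\bar c\lambda.\tag{5}
$$
The last two conditions are a weak form of boundedness of $\|\Omega\|$. Define
$$
\tau_M=\min\left\{1,\frac{\sqrt{k+\lambda}+rk}{\lambda}\right\}.
$$

**Theorem 1.**

1. *In any design, $\hat\theta-\theta_M^*=O_p(\tau_M)$ uniformly over $\mathcal P_M$.*
2. *Consider the design of Section 2.1 with $k\to\infty$, $k\le n$ and $\lambda\le n$. There is an absolute constant $c>0$ such that every estimator $\tilde\theta$ satisfies*
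$$
\liminf_{M\to\infty}\ \sup_{\mathcal P_M}\mathbb P\{|\tilde\theta-\theta_M^*|\ge c\tau_M\}\ge\frac13.
$$
3. *Suppose in addition that $\sqrt{k+\lambda}\ll rk\ll\lambda\ll n$. Along every sequence in $\mathcal P_M$ with $\bar\Omega/k\to I$ and $Q_{11}/\lambda\to1$,*
$$
|\hat\theta-\theta_M^*|\le(1+o_p(1))\frac{rk}{2\lambda}.
$$
*For every estimator $\tilde\theta$, there is such a sequence with $\liminf\mathbb P\{|\tilde\theta-\theta_M^*|\ge rk/(2\lambda)\}\ge1/2$.*

In the stratified design, uniformly consistent estimation is thus possible if and only if $\lambda\gg\sqrt k+\rho J$. With strong instruments ($\lambda=n$), the root-$n$ rate is attainable if and only if $\rho J=O(\sqrt n)$. The new term depends on the number of strata. Many instruments within a few strata cause no additional difficulty.

The diagonal terms that 2SLS adds to $\hat Q$ are $O_p(k)$. Hence 2SLS is rate-optimal whenever $r$ is bounded away from zero. The lower bounds use only correctly specified populations, so they also apply to the GMM pseudo-true value in any larger model.

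**Remark 1.** [Monotonicity] The least favorable populations have first-stage effects of both signs within a stratum, and restrictions that exclude this can remove the bias. For example, let $L=1$, let the treatment be binary, and suppose there are no defiers. Then $b_{i1}$ is zero for non-compliers and has a common last coordinate for compliers, so (1) implies $\bar\Delta_{01}=0$.

With a continuous treatment, small violations of monotonicity suffice for a bias of order $rk/n$. Take $\theta_0=0$, $a\in(0,1]$, $\delta=ark/(2n)$ and
$$
\Lambda^\pm=n(\pm\delta,1)'(\pm\delta,1),\qquad \Psi^\pm=\tfrac12(1,\pm a)'(1,\pm a).
$$
By Proposition 1, $\theta_M^*=\delta$ and $\theta_M^*=-\delta$ generate the same data. Yet the expected share of units whose first stage opposes that of their stratum is below $a$.

## 4. Inference

### 4.1. Ellipsoid test

We return to general $p$ and possibly nonlinear moments. Let $H_0$ be the hypothesis that (1) holds at $\theta_0$, and let $\alpha\in(0,1/2)$.

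**Assumption.**

1. $k\to\infty$, and the eigenvalues of $\Omega$ are bounded and bounded away from zero.
2. $\max_i\|\xi_i\|_F^2\le\beta n$ almost surely, for constants $\beta$ with $\beta\log k\to0$.

Assumption (1) requires the moments and their derivatives to be jointly nondegenerate. Assumption (2) limits the leverage of each unit. With bounded outcomes, it holds in Section 2.1 when $k\log k\ll n$. Identification may be arbitrarily weak or absent.

Let $U=\hat Qe$, which stacks the numerators of the jackknife Anderson–Rubin and score statistics. Define
$$
x_i=\frac{R_i\,\mathrm{vec}\,\xi_i}{\sqrt n},\qquad \hat\Omega=\sum_ix_ix_i',\qquad \hat G=\frac1{\sqrt n}\sum_iR_i\xi_iP,\qquad \hat{\mathcal E}=\mathcal E\Big(\frac rn\sum_iR_i\xi_i'\xi_i\Big).
$$
Let $A_t=\frac12(te'+et')\otimes I_k$, and let the subscript $g$ denote the upper-left $k\times k$ block. The variance estimator $\hat V$ is the symmetric matrix with
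$$
t'\hat Vt=2\,\mathrm{tr}\{(A_t\hat\Omega)^2\}+t'\hat G'\hat\Omega_g\hat Gt\qquad\text{for all }t\in\mathbb R^q.
$$
Write $\|v\|_W=(v'W^{-1}v)^{1/2}$, and let $d_W(v,\mathcal C)$ be the distance from $v$ to a set $\mathcal C$ in this norm. The ellipsoid test rejects when $T>\hat c$, where
$$
T=d_{\hat V}(U,\hat{\mathcal E}),\qquad \hat c=\sup_{v\in\hat{\mathcal E}}\ \big\{(1-\alpha)\text{-quantile of }d_{\hat V}(v+\hat V^{1/2}\zeta,\hat{\mathcal E})\big\},
$$
and the quantile is over $\zeta\sim N(0,I_q)$.

A supporting half-space shows that $\hat c\ge z_{1-\alpha}$, the standard normal quantile. Also $\hat c^2\le\chi^2_{q,1-\alpha}$, so $\hat c\in[1.64,2.45]$ when $p=1$ and $\alpha=0.05$.

**Theorem 2.** *Suppose Assumptions (1)–(2) hold.*

1. *Under $H_0$, $\limsup\mathbb P\{T>\hat c\}\le\alpha$.*
2. *If $d_{kI+PQP}(\mathbb EU,\mathcal E(r\bar\Omega))\to\infty$, then $\mathbb P\{T>\hat c\}\to1$.*

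Since the sequence of populations is arbitrary, inverting the test gives uniformly valid confidence sets.

### 4.2. Power envelope

Consider the design of Section 2.1. Call a test *valid* if its limiting rejection probability is at most $\alpha$ along every sequence of populations satisfying $H_0$ and Assumptions (1)–(2). Its *power* is its rejection probability under $\mathbb P_{\Lambda,\Psi}$. Competing tests may use all the data and may be tailored to $(\Lambda,\Psi)$. Define
$$
C=I+\Xi/k,\qquad V_*=k(C_{00}C+Cee'C),\qquad d=d_{V_*}(\Xi e,\mathcal E(rkI)).
$$

**Theorem 3.** *Suppose $k\to\infty$, $(k+\|\Lambda\|)\log^2M\ll n$, and $\Psi\le(1-\eta)I$ for a fixed $\eta>0$.*

1. *If $d=O(1)$, the limiting power of every valid test is below one. If also $r\sqrt k\to\infty$, its power is at most $\Phi(d-z_{1-\alpha})+o(1)$.*

*Suppose further that $r\sqrt k(k+\|\Lambda\|)\ll n$.*

2. *If $d\to\infty$, the power of the ellipsoid test tends to one.*
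3. *If $\Psi=0$ and $k+\|\Lambda\|\ll rk^{3/2}$, the ellipsoid test attains the bound in Part (1). Up to $o(1)$, its power and the bound both equal*
$$
\Phi\left(\frac{\Lambda_{00}+\|\Lambda e\|^2/(rk)}{\sqrt{2k}}-z_{1-\alpha}\right).\tag{6}
$$

By Parts (1) and (2), the ellipsoid test is consistent whenever any valid test is. This covers heterogeneous and misspecified alternatives. By Part (3), it is asymptotically uniformly most powerful over the stated family of constant-effect alternatives. Outside that family we do not claim that it attains the exact envelope.

The next result translates $d$ into a distance between parameter values.

**Corollary 1.** *Under the conditions of Theorem 3 (2) other than $d\to\infty$, let $p=1$, $\Psi=0$ and $\Lambda=\lambda(\delta,1)'(\delta,1)$, so that $\theta_M^*=\theta_0+\delta$. A valid test with power tending to one exists if and only if*
$$
|\delta|\gg\min\left\{\frac{k^{1/4}}{\sqrt\lambda},\ \frac{\sqrt{k+\lambda+rk^{3/2}}}{\lambda}\right\}.\tag{7}
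$$

For fixed $r>0$, the boundary has the following orders. The last column sets $r=0$ in (7).

| Strength | Finite population | Super-population |
|---|---|---|
| $\sqrt k\le\lambda\le k$ | $k^{1/4}/\sqrt\lambda$ | $\sqrt k/\lambda$ |
| $k\le\lambda\le k^{3/2}$ | $k^{3/4}/\lambda$ | $1/\sqrt\lambda$ |
| $\lambda\ge k^{3/2}$ | $1/\sqrt\lambda$ | $1/\sqrt\lambda$ |

The exponent $3/4$ has a simple source. Heterogeneity that lowers $\mathbb EU_0$ by order $\sqrt k$ cannot be reliably detected. By (3), it can shift $\mathbb EU_1$ by order $(rk\sqrt k)^{1/2}$.

**Remark 2.** [Conventional tests] The proof of Theorem 3 (1) applies to every $\alpha\in(0,1)$. Hence, for fixed $r>0$, any test that attains the super-population boundary with $\sqrt k\ll\lambda\ll k^{3/2}$ has asymptotic size one over finite populations. No choice of variance estimator repairs such a test while retaining its power.

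The jackknife Anderson–Rubin test, which rejects when $U_0>z_{1-\alpha}\hat V_{00}^{1/2}$, remains valid because $\mathbb EU_0\le0$ under $H_0$. Under the conditions of Theorem 3 (3), its power is (6) without the term $\|\Lambda e\|^2/(rk)$. It is therefore optimal when $\|\Lambda\|\ll rk$.

## 5. Numerical illustration

Over-rejection does not require a large $k$. Take the design of Section 2.1 with $\rho=L=1$ and fixed $k$. Let $w_i(\sigma)=a+\sigma b_i$, where $a=(1,1)'/\sqrt2$ and $b_i=\pm(1,-1)'/\sqrt2$, with each sign taken by half of every stratum. Then $H_0$ holds and $\Omega=I$. Both columns of $M^{-1/2}\sum_i\xi_i$ equal one vector $S\overset{d}{\to}N(0,I_k/2)$.

The score statistic of Kleibergen (2005) converges to $\|S\|^2\sim\chi_k^2/2$ but is compared with $\chi_1^2$. Its exact limiting rejection rates at the 5% level are as follows.

| $k$ | 2 | 4 | 6 | 10 | 20 |
|---|---|---|---|---|---|
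| Rejection rate | 0.021 | 0.104 | 0.262 | 0.660 | 0.994 |

The conditional likelihood ratio test of Moreira (2003) also fails. Add $(0,\sqrt{k/M})'$ to every $b_i$, so that the second column becomes $S_1=S+(1,\dots,1)'$. Let $M\to\infty$ and then $k\to\infty$. The likelihood ratio statistic is at least $(S'S_1)^2/\|S_1\|^2=(1/6+o_p(1))k$.

Under the conventional null law, conditionally on $\|S_1\|^2=R$, that statistic is at most $\chi_1^2R/(R-\chi_k^2)$ whenever $\chi^2_k<R$. Since $R/k\to3/2$, the critical value is bounded. The rejection probability therefore tends to one.

## Appendix A. Mathematical appendix

We pass to subsequences whenever convenient. Let
$$
\mu_i=\mathbb Ex_i,\qquad \mu=\sum_i\mu_i=\sqrt n\,\mathrm{vec}\,\bar m,\qquad y_i=x_i-\mu_i,\qquad \Sigma_i=\mathrm{Var}(x_i),\qquad \Sigma=\sum_i\Sigma_i.
$$
Then $\Sigma+\sum_i\mu_i\mu_i'=\Omega$. For symmetric $A$, $\mathrm{tr}\{(AW)^2\}$ is increasing in $W\ge0$. We use the decomposition
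$$
\sum_{i\ne j}(x_i'Ax_j-\mu_i'A\mu_j)=2\sum_iy_i'A(\mu-\mu_i)+\sum_{i\ne j}y_i'Ay_j.\tag{8}
$$
The two sums on the right are uncorrelated. For $\|A\|\le1$, it follows that
$$
\mathrm{Var}\Big(\sum_{i\ne j}x_i'Ax_j\Big)\le8\mu'A\Omega A\mu+10\,\mathrm{tr}(\Omega^2).\tag{9}
$$

### A.1. Proof of (3) and Proposition 1

If $0\le A\le B$, then $AB^{-1}A\le A$, so $v=-Ae$ satisfies $v'B^{-1}v\le-v_0$. Conversely, if $v\ne0$ satisfies this inequality, then $A=vv'/(-v_0)$ has $-Ae=v$ and $0\le A\le B$. This proves (3).

**Proof of Part (1).** Condition on $\{R_i,X_i\}$, whose law is free of $(\Lambda,\Psi)$. The remaining data are the vectors $\sigma_iw_i(X_i)=\sigma_ia_{il_i}+b_{il_i}$ of the sampled units. They are centered, jointly normal and independent across cells. Since $1/s=rk/n$, units $i,i'$ in the same cell have covariance
$$
\mathbb I\{i=i'\}I+\Lambda/n-\Psi/s=\mathbb I\{i=i'\}I+\Xi/n.
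$$
This proves Part (1).

Let $N_{jl}\sim\mathrm{Binomial}(s,r)$ be the number of sampled units in cell $(j,l)$. Its mean is $n/k$. In each nonempty cell, an orthogonal transformation gives $N_{jl}-1$ standard normal vectors and one independent vector with law
$$
N(0,C_{jl}),\qquad C_{jl}=I+N_{jl}\Xi/n.\tag{10}
$$

**Proof of Part (2).** Necessity follows from (3). For sufficiency, let $H=\Xi+rkI\ge0$ and $h=He$. By (3), $\Xi e\in\mathcal E(rkI)$ is equivalent to $\|h\|^2\le rkh_0$. Set
$$
\Lambda_0=H-\frac{hh'}{h_0},\qquad \Psi_0=I-\frac{hh'}{rkh_0},
$$
reading the fractions as zero if $h_0=0$. Then $0\le\Lambda_0\le H$, $\Lambda_0e=0$, $0\le\Psi_0\le I$ and $\Lambda_0-rk\Psi_0=\Xi$. ∎

We also record the moments of population (4). After permuting coordinates, $\Omega$ is block diagonal with i.i.d. blocks $\Omega_{jl}$, and
$$
\Omega_{jl}=\frac1s\sum_{i\in j}(a_{il}a_{il}'+b_{il}b_{il}'),\qquad \bar\Omega=\sum_{j,l}\Omega_{jl},\qquad \rho\bar\Delta=r\sum_{j,l}\frac1s\sum_{i\in j}b_{il}b_{il}'.\tag{11}
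$$
Moreover, $s^{-1}\sum_{i\in j}b_{il}b_{il}'=\gamma_{jl}\gamma_{jl}'+s^{-1}\sum_{i\in j}\varepsilon_{il}\varepsilon_{il}'-\bar\varepsilon_{jl}\bar\varepsilon_{jl}'$.

### A.2. Proof of Theorem 1

**Proof of Part (1).** Take $\theta_0=\theta_M^*$, so that $Q_{01}=0$. Each entry of $\hat Q$ equals $\sum_{i\ne j}x_i'Ax_j$ with $A=B\otimes I_k$ and $\|B\|_F\le1$. For such $A$, (5) gives
$$
\mu'A\Omega A\mu=\frac nM\sum_i\mathbb E\{\mathrm{tr}(B\bar m'\xi_i)\}^2\le\bar c\lambda.
$$
By (9),
$$
\hat Q=Q-\rho\bar\Delta+O_p(\sqrt{k+\lambda}).\tag{12}
$$
Also $\rho\|\bar\Delta\|\le r\,\mathrm{tr}\,\Omega\le rk\sqrt{2\bar c}$. If $\tau_M\to0$, then $\hat Q_{11}/Q_{11}\overset{p}{\to}1$ and $\hat Q_{01}=O_p(\lambda\tau_M)$, which gives the claim. If $\tau_M$ is bounded away from zero, use $|\hat\theta-\theta_M^*|\le2$.

**Proof of Part (2).** Let $\Pi$ be the $2\times2$ matrix with zeros on the diagonal and ones off it. Apply (4) with $\theta_0=0$ and
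$$
\Lambda^\pm=\lambda(\pm\delta,1)'(\pm\delta,1),\qquad \Psi^\pm=\tfrac12I\pm\psi\Pi,
$$
where $0<\delta\le1$ and $0\le\psi\le1/2$. These populations satisfy (1) exactly, with $\theta_M^*=\pm\delta$.

We first check (5). We have $Q_{11}\sim\lambda\chi_k^2/k$. At $\theta_0=0$, the other two quantities in (5) are
$$
\sum_{j,l}\mathrm{tr}(\Omega_{jl}^2)\qquad\text{and}\qquad\frac\lambda k\sum_{j,l}\frac{n\|\gamma_{jl}\|^2}{\lambda}\,\mathrm{tr}\,\Omega_{jl}.
$$
Since $\lambda\le n$, the summands are i.i.d. with second moments bounded by an absolute constant. Evaluating $\xi_i$ at $\theta_M^*$ multiplies it by a matrix of norm at most two. By Chebyshev's inequality, the populations lie in $\mathcal P_M$ with probability tending to one.

Now take $\delta=c\tau_M$ with $c\le1/4$, and $\psi=\min\{1/4,\lambda\delta/(rk)\}$. Then
$$
\Xi^+-\Xi^-=2\omega\Pi,\qquad \omega=(\lambda\delta-rk/4)_+\le c\sqrt{k+\lambda}.
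$$
Consider a cell with count $N\le s$. The matrices in (10) satisfy
$$
C^\pm=I-N\Psi^\pm/s+N\Lambda^\pm/n\ge(I+N\Lambda^\pm/n)/4.
$$
The diagonal entries of their inverses are therefore at most $4$ and $4\{\delta^2+(1+N\lambda/n)^{-1}\}$. The sum of the two Kullback–Leibler divergences for this cell is
$$
\frac12\Big(\frac{2N\omega}n\Big)^2\mathrm{tr}\{(C^+)^{-1}\Pi(C^-)^{-1}\Pi\}\lesssim\frac{\omega^2}{n^2}\Big\{N^2\delta^2+\min\Big(N^2,\frac{Nn}\lambda\Big)\Big\}.
$$
We have $\mathbb EN=n/k$ and $\mathbb EN^2\le2(n/k)^2$. Summing over cells bounds the divergence between the two data laws by a multiple of $\omega^2\{\delta^2/k+1/(k+\lambda)\}$.

Considering $\lambda\le k$ and $\lambda>k$ separately gives $\tau_M^2(k+\lambda)\lesssim k$. The divergence is thus $O(c^2)$. By Pinsker's inequality, the total variation distance is at most $1/3$ for a small absolute $c$.

The events $\{|\tilde\theta-\delta|<\delta\}$ and $\{|\tilde\theta+\delta|<\delta\}$ are disjoint. Under one of the two laws, $\tilde\theta$ therefore errs by at least $\delta$ with probability at least $1/3$. The supremum over $\mathcal P_M$ is at least this average, less $o(1)$.

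**Proof of Part (3).** Since $0\le\rho\bar\Delta\le(1+o(1))rkI$, we have $\rho|\bar\Delta_{01}|\le(1+o(1))rk/2$. The upper bound follows from (12).

For the lower bound, take $\psi=1/2$ and $\delta=rk/(2\lambda)$. Then $\Xi^+=\Xi^-$, so the two data laws coincide and one error probability is at least $1/2$. Since $\delta$, $\lambda/n$ and $1/s=rk/n$ tend to zero, (11) gives $\bar\Omega/k\overset{p}{\to}I$. Also $Q_{11}/\lambda\overset{p}{\to}1$.

Restrict to events of probability tending to one on which (5) holds and these two errors are bounded by a deterministic $o(1)$. Choosing in each event a population with nearly maximal error probability gives the required sequence. ∎

### A.3. Proof of Theorem 2

The first two lemmas maintain Assumptions (1)–(2). Lemma 1 uses the Lindeberg method for multilinear forms, as in Rotar (1979).

**Lemma 1.** *For a nonrandom sequence $t\ne0$, let*
$$
\nu^2=k\|t\|^2+\|A_t\mu\|^2,\qquad v(t)=4\mu'A_t\Sigma A_t\mu+2\,\mathrm{tr}\{(A_t\Sigma)^2\}.
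$$
*If $v(t)/\nu^2\to v_\infty\ge0$, then $t'(U-\mathbb EU)/\nu\overset{d}{\to}N(0,v_\infty)$.*

*Proof.* Take $\|t\|=1$ and $A=A_t$, so that $t'U=\sum_{i\ne j}x_i'Ax_j$. We have $\|y_i\|^2\le4\beta$ and $\mathrm{tr}\,\Sigma_i\le\beta$. Hence $\mathrm{Var}(\sum_iy_i'A\mu_i)\le\beta\,\mathrm{tr}\,\Omega=o(k)$. By (8), it suffices to study
$$
F(y)=2\mu'A\sum_iy_i+\sum_{i\ne j}y_i'Ay_j.
$$

Replace the $y_i$ one at a time by independent $\tilde y_i\sim N(0,\Sigma_i)$, and let $y_i^\circ$ denote either vector. For every fixed $a$,
$$
\mathbb E(a'y_i^\circ)^4\le4\beta\|a\|^2a'\Sigma_ia,\qquad \mathbb E\|y_i^\circ\|^4\le4\beta\,\mathrm{tr}\,\Sigma_i.
$$
Consequently $\mathbb E(a'\sum_{j\ne i}y_j^\circ)^4\lesssim\|a\|^4$. The function $F$ is affine in its $i$th argument, with slope $\ell_i=2A(\mu+\sum_{j\ne i}y_j^\circ)$. Conditioning on $y_i^\circ$ gives
$$
\sum_i\mathbb E(\ell_i'y_i^\circ)^2\lesssim\nu^2,\qquad \sum_i\mathbb E(\ell_i'y_i^\circ)^4\lesssim\beta\|A\mu\|^4+\beta k\lesssim\beta\nu^4.
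$$
By the Cauchy–Schwarz inequality, $\sum_i\mathbb E|\ell_i'y_i^\circ|^3\lesssim\sqrt\beta\nu^3$. Taylor's theorem then shows that $F(y)/\nu$ and $F(\tilde y)/\nu$ have the same weak limits.

Let $\tilde Y=\sum_i\tilde y_i$. Since $\mathrm{Var}(\sum_i\tilde y_i'A\tilde y_i)\le2\beta\,\mathrm{tr}\,\Sigma$,
$$
F(\tilde y)=2\mu'A\tilde Y+\tilde Y'A\tilde Y-\mathrm{tr}(A\Sigma)+o_p(\sqrt k).
$$
Diagonalizing $\Sigma^{1/2}A\Sigma^{1/2}$ writes the leading part as $\sum_h\{a_h\zeta_h+b_h(\zeta_h^2-1)\}$, with independent standard normal $\zeta_h$ and bounded $b_h$. Its variance is $v(t)$. Each cumulant of order $m\ge3$ is $O(\sum_h(a_h^2+b_h^2))=O(\nu^2)=o(\nu^m)$. The method of moments completes the proof. ∎

Define $V$ by $t'Vt=2\,\mathrm{tr}\{(A_t\Omega)^2\}+\mathbb E[t'\hat G'\Omega_g\hat Gt]$, and let $\mathcal E=\mathcal E(r\bar\Omega)$.

**Lemma 2.** *We have $V\asymp kI+PQP$ and $V^{-1/2}\hat VV^{-1/2}\overset{p}{\to}I$. The Hausdorff distance between $\hat{\mathcal E}$ and $\mathcal E$ is $o_p(\sqrt k)$.*

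*Proof.* The first claim follows from $\mathrm{tr}(A_t^2)\asymp k\|t\|^2$ and $\mathbb E\|\hat Gt\|^2=t'PQPt+O(k\|t\|^2)$, where the remainder is nonnegative.

The matrix Bernstein inequality (Tropp, 2012) gives
$$
\mathbb P\{\|\hat\Omega-\Omega\|>a\}\le2kq\exp\Big\{-\frac{a^2}{2\beta(\|\Omega\|+a/3)}\Big\}\to0
$$
for every $a>0$. By monotonicity, replacing $\hat\Omega$ with $\Omega$ changes $t'\hat Vt$ by a factor $1+o_p(1)$.

For unit $t$, expand $t'\hat G'\Omega_g\hat Gt$ in the $y_i$. Its linear, off-diagonal and diagonal parts have variances $O(t'PQPt)$, $O(k)$ and $O(\beta k)$. Its standard deviation is therefore $o(t'Vt)$. Thus $t'\hat Vt/t'Vt\overset{p}{\to}1$ along every nonrandom sequence $t\ne0$. Polarization gives the second claim.

Finally, $\mathbb E\|n^{-1}\sum_iR_i\xi_i'\xi_i-\bar\Omega\|_F^2\le\beta\,\mathrm{tr}\,\Omega=o(k)$. Completing the square in (3) gives
$$
\mathcal E(B)=\{-Be/2+B_{00}^{1/2}B^{1/2}a/2:\|a\|\le1\}.
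$$
This parametrization is smooth and homogeneous of degree one in $B$. Since $\bar\Omega\asymp kI$, the last claim follows. ∎

The next comparison is due to Fogarty (2026). We include a short proof for completeness.

**Lemma 3.** *If $\mathcal C$ is closed and convex, $\mathbb P\{\zeta\in\mathcal C\}>1/2$ and $0\le\Gamma\le I$, then $\mathbb P\{\Gamma^{1/2}\zeta\in\mathcal C\}\ge\mathbb P\{\zeta\in\mathcal C\}$.*

*Proof.* Suppose $\Gamma>0$ and $\mathcal C\ne\mathbb R^q$. Ehrhard's (1983) inequality states that $\Phi^{-1}$ of Gaussian measure is concave under Minkowski combinations of convex sets. Hence $f(y)=\Phi^{-1}(\mathbb P\{\Gamma^{1/2}\zeta+y\in\mathcal C\})$ is concave, and $f(y)\le f(0)+b'y$ for some $b$. Averaging over $y\sim N(0,I-\Gamma)$ gives
$$
\mathbb P\{\zeta\in\mathcal C\}\le\Phi\big(f(0)/\sqrt{1+b'(I-\Gamma)b}\big).
$$
Thus $f(0)>0$, and the right side is at most $\Phi(f(0))$. Singular $\Gamma$ follows by a limit, since $\mathcal C$ is closed. ∎

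**Proof of Part (1).** Let $u=\mathbb EU\in\mathcal E$. Under $H_0$, $A_t\mu=\frac12\mathrm{vec}(\mathbb E\hat G\,te')$. Hence $v(t)\le t'Vt\asymp\nu^2$. By Lemma 1 and the Cramér–Wold device, along a subsequence,
$$
V^{-1/2}(U-u)\overset{d}{\to}\Gamma^{1/2}\zeta\qquad\text{for some }0\le\Gamma\le I.
$$

The functions $z\mapsto d_V(u+V^{1/2}z,\mathcal E)$ are convex, 1-Lipschitz and zero at the origin. Along a further subsequence they converge locally uniformly to a function $f$ with the same properties. Lemma 2 gives $T\overset{d}{\to}f(\Gamma^{1/2}\zeta)$.

Let $c_*$ be the larger of $z_{1-\alpha}$ and the $(1-\alpha)$-quantile of $f(\zeta)$. In the definition of $\hat c$, take $v$ to be the point of $\hat{\mathcal E}$ nearest to $u$. Lemma 2 and lower semicontinuity of quantiles give $\hat c\ge c_*-o_p(1)$.

Since $c_*>f(0)$, convexity implies that $\{z:f(\Gamma^{1/2}z)=c_*\}$ has measure zero. By Lemma 3,
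$$
\limsup\mathbb P\{T>\hat c\}\le\mathbb P\{f(\Gamma^{1/2}\zeta)>c_*\}\le\mathbb P\{f(\zeta)>c_*\}\le\alpha.
$$

**Proof of Part (2).** By (9), $\mathrm{Var}(U)\lesssim(k+Q_{00})I+PQP$. If $Q_{00}=O(k)$, then $\|U-\mathbb EU\|_V=O_p(1)$, and Lemma 2 gives $T\overset{p}{\to}\infty$.

If $Q_{00}\gg k$, then $U_0/Q_{00}\overset{p}{\to}1$. Every $v\in\hat{\mathcal E}$ has $v_0\le0$, so $T\ge U_0/\hat V_{00}^{1/2}\overset{p}{\to}\infty$. Since $\hat c$ is bounded, the conclusion follows. ∎

### A.4. Proof of Theorem 3

We begin with three observations.

First, $s\ge n/k\gg\log k$. By (11), Gaussian tail bounds and a union bound, population (4) satisfies
$$
\|\Omega-I\|=o_p(1),\qquad \max_i\sup_x\|\xi_i(x)\|_F^2=O_p(k\log M).
$$
Thus Assumptions (1)–(2) hold, with deterministic bounds, on events of probability tending to one. This holds for every $0\le\Psi\le I$. A statement proved for every sequence of populations in these events also holds on average over (4). In particular, a valid test rejects with probability at most $\alpha+o(1)$ under $\mathbb P_{\Lambda_0,\Psi_0}$ whenever $\Lambda_0e=0$ and $\|\Lambda_0\|\lesssim k+\|\Lambda\|$.

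Second, $\eta I+\Lambda/k\le C\le I+\Lambda/k$ and $Cee'C\le C_{00}C$. Since the ellipsoid lies in $\{v_0\le0\}$, we obtain
$$
d\ge\sqrt{k/2}\,(1-1/C_{00}),\qquad\text{and}\qquad V_*\asymp kC\asymp kI+P\Lambda P\ \text{ if }\Lambda_{00}=O(k).\tag{13}
$$
In particular, $d=O(1)$ implies $\Lambda_{00}=O(k)$.

Third, we have the following likelihood bound.

**Lemma 4.** *Let $\Xi_0=\Lambda_0-rk\Psi_0$, and suppose*
$$
D^2=\frac1{2k}\|C^{-1/2}(\Xi_0-\Xi)C^{-1/2}\|_F^2=O(1).
$$
*A test with rejection probability at most $\alpha+o(1)$ under $\mathbb P_{\Lambda_0,\Psi_0}$ has power at most $\Phi(D-z_{1-\alpha})+o(1)$.*

*Proof.* Chernoff's bound gives $\max_{j,l}|N_{jl}k/n-1|\overset{p}{\to}0$. Hence, uniformly over cells,
$$
C^{-1/2}C_{jl}C^{-1/2}=I+(N_{jl}k/n-1)(I-C^{-1})\overset{p}{\to}I.
$$
Let $\pi_1,\dots,\pi_{kq}$ list the eigenvalues of the matrices $(N_{jl}/n)C_{jl}^{-1/2}(\Xi_0-\Xi)C_{jl}^{-1/2}$. Then $\max_h|\pi_h|=o_p(1)$ and $\frac12\sum_h\pi_h^2=D^2+o_p(1)$.

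By (10), under $\mathbb P_{\Lambda,\Psi}$ the log likelihood ratio of $\mathbb P_{\Lambda_0,\Psi_0}$ to $\mathbb P_{\Lambda,\Psi}$ is
$$
\frac12\sum_h\Big\{\frac{\pi_h\zeta_h^2}{1+\pi_h}-\log(1+\pi_h)\Big\}=\frac12\sum_h\pi_h(\zeta_h^2-1)-\frac{D^2}2+o_p(1),
$$
where the $\zeta_h$ are independent standard normal given the counts. It is asymptotically $N(-D^2/2,D^2)$. The Neyman–Pearson lemma and Le Cam's third lemma give the bound. ∎

**Proof of Part (1).** Suppose first that $r\sqrt k\to\infty$. Let $v\in\mathcal E(rkI)$ attain the distance $d$, and set
$$
t=V_*^{-1}(v-\Xi e),\qquad \Xi_0=\Xi+kC(te'+et')C.
$$
Then $\Xi_0e=\Xi e+V_*t=v$ and $D^2=k\{C_{00}t'Ct+(t'Ce)^2\}=d^2$.

The matrix $H=\Xi+rkI$ satisfies $H\ge\eta rkI$. Since $kC=H+(1-r)kI$, it follows that $H\ge\eta rkC$. Therefore, for large $M$,
$$
\Xi_0+rkI\ge(\eta rk-\sqrt{2k}\,d)C\ge0.
$$
Proposition 1 (2) yields $(\Lambda_0,\Psi_0)$ with this $\Xi_0$ and $\Lambda_0e=0$. Its proof gives $\|\Lambda_0\|\le\|\Xi_0\|+rk\lesssim k+\|\Lambda\|$. Lemma 4 now gives the stated bound.

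Suppose next that $r\sqrt k=O(1)$. Then $rk\Psi e$ and all points of $\mathcal E(rkI)$ are $O(\sqrt k)$. By (13), $\|C^{-1/2}\Lambda e\|=O(\sqrt k)$, and hence $\Lambda_{00}=O(\sqrt k)$. Take $(\Lambda_0,\Psi_0)=(P\Lambda P,\Psi)$. Then
$$
\Xi-\Xi_0=\Lambda ee'+ee'\Lambda-\Lambda_{00}ee',
$$
so $D=O(1)$ and Lemma 4 applies.

**Proof of Part (2).** Taking means and variances in (11), and using $rk(1/s+\|\Lambda\|/n)=o(\sqrt k)$, we obtain
$$
\rho\bar\Delta=rk\Psi+o_p(\sqrt k),\qquad r\bar\Omega=rkI+o_p(\sqrt k).\tag{14}
$$
Since $Q$ is Wishart with $k$ degrees of freedom and mean $\Lambda$,
$$
Q=\Lambda^{1/2}(I+o_p(1))\Lambda^{1/2},\qquad \mathrm{Var}(t'Qe)\le2\Lambda_{00}\,t'\Lambda t/k.\tag{15}
$$

If $\Lambda_{00}=O(k)$, then (13)–(15) give $kI+PQP\asymp V_*$ with probability tending to one, and $\|(Q-\rho\bar\Delta-\Xi)e\|_{V_*}=O_p(1)$. By (14), $\mathcal E(r\bar\Omega)$ is within $o_p(\sqrt k)$ of $\mathcal E(rkI)$. The distance in Theorem 2 (2) therefore diverges in probability.

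If $\Lambda_{00}\gg k$, that distance is at least $(Q_{00}-O_p(k))/\sqrt k$, which also diverges. Theorem 2 (2) applies in both cases.

**Proof of Part (3).** Let $\varphi(v)=v_0+\|v\|^2/(rk)$, so that $\mathcal E(rkI)=\{\varphi\le0\}$. Suppose $W_{00}=(2+o(1))k$, $\|W\|\ll rk^{3/2}$ and $\|v\|^2=O(rk^{3/2})$. Uniformly over bounded $\|h\|_W$,
$$
\varphi(v+h)=\varphi(v)+h_0+o(\sqrt k).\tag{16}
$$
The minimum of $h_0$ over $\|h\|_W\le a$ is $-aW_{00}^{1/2}$. Hence, whenever either side is bounded,
$$
d_W(v,\mathcal E(rkI))=\varphi(v)_+/\sqrt{2k}+o(1).\tag{17}
$$

We claim that boundedness of either $d$ or $\varphi(\Lambda e)/\sqrt k$ implies
$$
\Lambda_{00}=O(\sqrt k),\qquad \|\Lambda e\|^2=O(rk^{3/2}).
$$
This is immediate for $\varphi$. If $d$ is bounded, the first bound follows from (13). The nearest point $v$ of the ellipsoid then has $|v_0|=O(\sqrt k)$, so $\|v\|^2=O(rk^{3/2})$. Since $\|\Lambda e-v\|^2\le d^2\|V_*\|\ll rk^{3/2}$, the second bound follows.

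By (17) with $W=V_*$, the quantities $d$ and $\varphi(\Lambda e)/\sqrt{2k}$ either diverge together or differ by $o(1)$. Part (2) covers divergence, so assume that both are bounded.

Since $\Psi=0$, (14) gives $\mathrm{tr}(\Omega-\Sigma)=\rho\,\mathrm{tr}\,\bar\Delta=o_p(k)$. Together with $\|\Omega-I\|=o_p(1)$, this gives $v(e)=(2+o_p(1))k$ in Lemma 1. By that lemma, (9), (14) and (15),
$$
(U_0-\Lambda_{00})/\sqrt{2k}\overset{d}{\to}N(0,1),\qquad \|U-\Lambda e\|_{V_*}=O_p(1).
$$
By Lemma 2 and (14), $\hat V$ meets the conditions on $W$ in probability, and $\hat{\mathcal E}$ is within $o_p(\sqrt k)$ of $\mathcal E(rkI)$. Equations (16) and (17) give
$$
T=\big\{d+(U_0-\Lambda_{00})/\sqrt{2k}\big\}_++o_p(1).
$$

It remains to show that $\hat c\overset{p}{\to}z_{1-\alpha}$. The semi-axes of $\hat V^{-1/2}\hat{\mathcal E}$ satisfy $a_{\min}\gtrsim rk/\|\hat V\|^{1/2}$ and $a_{\max}\lesssim r\sqrt k$. By Blaschke's rolling theorem, an ellipsoid is a union of balls whose radius is its smallest radius of curvature. Here that radius is
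$$
R=a_{\min}^2/a_{\max}\gtrsim rk^{3/2}/\|\hat V\|\overset{p}{\to}\infty.
$$
If $v$ lies in such a ball with center $v^\circ$, let $b=(v-v^\circ)/R$, so that $\|b\|\le1$. The distance from $v+\zeta$ to the ball is at most $(b'\zeta)_++\|\zeta\|^2/(2R)$. Thus $z_{1-\alpha}\le\hat c\le z_{1-\alpha}+o_p(1)$, which proves (6). ∎

### A.5. Proof of Corollary 1

Here $\Xi e=(\delta^2\lambda,\delta\lambda)'$. By (13), $d=O(1)$ if and only if there is $v\in\mathcal E(rkI)$ with
$$
\delta^2\lambda+|v_0|\lesssim\sqrt k,\qquad |\delta\lambda-v_1|\lesssim\sqrt{k+\lambda}.
$$
The ellipsoid is given by $v_0\le0$ and $v_1^2\le|v_0|(rk-|v_0|)$. Subject to $|v_0|\lesssim\sqrt k$, the largest $|v_1|$ therefore has order $\min\{rk,(rk^{3/2})^{1/2}\}$. When the minimum equals $rk$, both terms are at most $\sqrt k$.

Hence $d=O(1)$ if and only if $\delta^2\lambda\lesssim\sqrt k$ and $|\delta|\lambda\lesssim(k+\lambda+rk^{3/2})^{1/2}$. Applying this along subsequences shows that $d\to\infty$ is equivalent to (7). Theorem 3 completes the proof. ∎
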